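# The sharp non-coercive Lyapunov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironchenko and Wirth proved that a non-coercive Lyapunov function implies uniform global asymptotic stability, provided the system is already known to be robustly forward complete with a robust equilibrium. We replace these two hypotheses by one condition comparing the dissipation rate with a short-time growth estimate, and we prove that this condition cannot be weakened. Forward completeness becomes a conclusion, and inputs are allowed. We also determine the optimal overshoot and decay bounds, and the exact critical growth of the nonlinearity for semilinear equations.

## 1. Known results

We use the usual comparison classes $\mathcal K$, $\mathcal K_\infty$, $\mathcal{KL}$, and write $\mathcal P$ for the continuous positive definite functions on $[0,\infty)$. A *non-coercive Lyapunov function* is a continuous $V$ with $V(0)=0$ and
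$$0<V(x)\le\psi(\|x\|)\quad(x\ne0),\qquad \dot V(x)\le-\alpha(\|x\|),\tag{1}$$
where $\psi\in\mathcal K_\infty$ and $\dot V$ is the Dini derivative along trajectories.

The main theorem of Mironchenko and Wirth [1, Theorem 3.5] states that (1) with $\alpha\in\mathcal K$ implies uniform global asymptotic stability (UGAS) under two further hypotheses, both uniform in the disturbance:

- **RFC:** solutions are global, and bounded sets have bounded reachable sets on every finite time interval.
- **REP:** on every finite time interval, solutions tend uniformly to $0$ as their initial states tend to $0$.

For $\alpha\in\mathcal P$ they obtain a local result. They note two drawbacks of the method: forward completeness must be assumed, and no transient bounds are obtained.

The strongest subsequent results known to me are the following.

- For forward complete systems without RFC and REP, non-coercive Lyapunov functions characterize a weaker, integral form of stability [2].
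- Jacob, Mironchenko, Partington and Wirth [4], extending [3], treat input-to-state stability (ISS). They show that a forward complete system is ISS if it satisfies the input versions of RFC and REP, called BRS and CEP, together with
$$\int_0^t\alpha(\|x(s)\|)\,ds\le\psi(\|x(0)\|)+t\,\varrho(\|u\|),\qquad \alpha,\psi,\varrho\in\mathcal K_\infty.\tag{2}$$
A non-coercive ISS Lyapunov function yields (2).
- Haidar, Chitour, Mason and Sigalotti [5] prove exponential versions, assuming a global growth bound on a fixed time interval.

The recent paper [6] concerns the converse direction. All the direct UGAS and ISS theorems above assume global existence and bounded reachable sets, which for superlinear equations are often the main difficulty.

## 2. Setting and new results

A *system* consists of a normed space $X$, a set of inputs $u$, each with a size $|u|\in[0,\infty)$, and a continuous trajectory $x:[0,t_{\max})\to X$ for each initial state and input. We assume only that a trajectory with $t_{\max}<\infty$ is unbounded.

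The system is *ISS* if all trajectories are global and, for some $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$,
$$\|x(t)\|\le\beta(\|x(0)\|,t)+\gamma(|u|).$$
For control systems take $|u|=\chi(\|u\|)$ with any convenient $\chi\in\mathcal K_\infty$. For the disturbances of [1] take $|u|\equiv0$, so that ISS means UGAS.

We use two pieces of information about trajectories.

**(D) Dissipation.** For some $\alpha\in\mathcal P$ and $\psi\in\mathcal K_\infty$,
$$\int_s^t\alpha(\|x(\xi)\|)\,d\xi\le\psi(\|x(s)\|)\quad\text{whenever }\|x(\cdot)\|>|u|\text{ on }[s,t].$$
This follows by integrating (1), see [1, Lemma 3.4]. The decay inequality is needed only where $\|x\|>|u|$.

**(T) Transit times.** A function $\tau:\{0<a<b<\infty\}\to[0,\infty]$ satisfies
$$|u|<a,\quad s<t,\quad\|x(s)\|\le a,\quad\|x(t)\|\ge b\quad\Longrightarrow\quad t-s\ge\tau(a,b).$$
This is no restriction, since $\tau=0$ is allowed. A local existence proof usually supplies a nonzero $\tau$.

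For $0\le a<b\le\infty$ define the **escape cost**
$$E(a,b)=\sup\Big\{\sum_i c_i\,\tau(a_i,b_i)\ :\ \sum_i c_i\mathbf 1_{(a_i,b_i)}\le\alpha\Big\}.$$
The supremum runs over finite families with $c_i>0$, $0<a_i<b_i<\infty$ and $(a_i,b_i)\subset(a,b)$. Our condition is
$$E(0,b)>0\quad\text{and}\quad E(a,\infty)=\infty\qquad\text{for all }a,b\in(0,\infty).\tag{E}$$

**Theorem 1 (sufficiency).** *If (D), (T) and (E) hold, then the system is forward complete and ISS. If $|u|\equiv0$, it is UGAS.*

A *model* of $(\alpha,\psi,\tau)$ is a forward complete, time-invariant system on $\ell^2$ without inputs that has the equilibrium $0$, satisfies (T), and has a Lyapunov function as in (1) with $\dot V=-\alpha(\|x\|)$. As in [1], continuous dependence on the initial state is not required.

**Theorem 2 (necessity).** *Let $\alpha\in\mathcal P$, $\psi\in\mathcal K_\infty$, and let $\tau$ be lower semicontinuous. If (E) fails, then some model of $(\alpha,\psi,\tau)$ is not UGAS.*

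For example, suppose $D^+\|x\|\le g(\|x\|)$ whenever $\|x\|>|u|$, with $g$ continuous and positive. Then $\tau(a,b)=\int_a^b dr/g$ satisfies (T), and lower Riemann sums give $E(a,b)=\int_a^b\alpha/g\,dr$. Thus (E) becomes
$$\int_1^\infty\frac{\alpha(r)}{g(r)}\,dr=\infty.\tag{3}$$
This holds for $\alpha=r^2$ and $g=1+r^3$, although that growth bound implies neither REP nor global existence.

Every UGAS system satisfies RFC and REP after the fact. The improvement lies in what must be known beforehand, and Theorem 2 shows that no smaller transit-time requirement is possible.

**Theorem 3 (optimal estimates).** *Assume (D), (T) and (E) with $\alpha\in\mathcal K$. Let $\tau$ be finite and continuous on $\{0<a\le b\}$, with $\tau(b,b)=0$ and $\tau(a,c)\ge\tau(a,b)+\tau(b,c)$ for $a\le b\le c$. Then*
$$E(a,b)=\alpha(a)\tau(a,b)+\int_a^b\tau(r,b)\,d\alpha(r),\tag{4}$$
*and for each $b>0$ there is a unique $m\in(0,b)$ with $E(m,b)=\psi(m)$. If $|u|<m$ and $\|x(t)\|\ge b$, then*
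$$\|x(0)\|\ge m\qquad\text{and}\qquad t\le\tau(m,b)+\int_m^{\|x(0)\|}\frac{d\psi(r)}{\alpha(r)}.\tag{5}$$
*Both bounds are optimal: for every $R>m$ there are models with a trajectory that starts at norm $R$ and has norm $b$ at a time arbitrarily close to the bound in (5).*

For the last theorem, let $X\hookrightarrow Y$ be Banach spaces. Let $A$ generate a $C_0$-semigroup $S$ on $Y$ that restricts to one on $X$, with
$$\|S(t)\|_{Y\to X}\le Ct^{-\theta}\quad(0<t\le1),\qquad 0\le\theta<1.$$
The case $Y=X$, $\theta=0$ covers every $C_0$-semigroup. Consider
$$\dot x=Ax+f(x,u(t))\tag{6}$$
with bounded, piecewise continuous inputs taking values in a normed space $U$. Let $f:X\times U\to Y$ be continuous, and on bounded sets let it be bounded and Lipschitz in $x$. The standard contraction argument gives maximal mild solutions, and these form a system in our sense. Assume that, for a nondecreasing $L:[1,\infty)\to[1,\infty)$,
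$$\|f(x,u(t))\|_Y\le rL(r)\quad\text{whenever } r\ge\max\{1,\|x\|,|u|\}.\tag{7}$$

**Theorem 4 (critical growth).** *Let $\alpha\in\mathcal K$ satisfy the doubling condition $\sup_{r\ge1}\alpha(2r)/\alpha(r)<\infty$, and put*
$$I=\int_1^\infty\frac{\alpha(r)}{L(r)^{1/(1-\theta)}}\,\frac{dr}{r}.$$

*(a) If $I=\infty$, every system (6) satisfying (7) and (D) is forward complete and ISS.*

*(b) If $I<\infty$ and $\int_0^1\alpha(r)\,dr/r<\infty$, there is a system (6) without inputs that satisfies (7) and (1), for some $\psi$, but is neither RFC nor UGAS. It can be chosen forward complete and locally exponentially stable, with $X$ Hilbert, $A$ self-adjoint, and $f\in C^\infty(X,X)$ Lipschitz on bounded sets.*

For dissipation $\|x\|^q$ and a nonlinearity of growth $\|x\|^p$, the exact range is therefore
$$p\le1+q(1-\theta).$$
For $q=2$ and $\theta=0$, growth $r^3\log r$ is admissible and growth $r^3(\log r)^{1+\varepsilon}$ is not.

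**Credit for ideas.** Combining an integral bound with a short-time bound goes back to Datko [7], and to Leray's lower bounds on blow-up rates [8]. Comparing $\dot V$ with the size of the vector field is classical for ODEs [9], and I do not claim the sufficiency of (3) as new there. The quantity $E$ is a concave integral in the sense of Lehrer [10]. The example for Theorem 4(b) is inspired by frequency cascades such as [11].

## 3. Proof of Theorem 1

**Lemma 5.** *Assume (D) and (T). If $|u|<a<b$, $s<t$, $\|x(s)\|\le a$ and $\|x(t)\|\ge b$, then $E(a,b)\le\psi(a)$.*

*Proof.* Replace $s$ by the last time before $t$ at which $\|x\|=a$. Then $\|x\|\ge a$ on $[s,t]$.

Take a family admissible for $E(a,b)$. Let $t_i$ be the first time in $[s,t]$ at level $b_i$, and let $s_i$ be the last time in $[s,t_i]$ at level $a_i$. On $(s_i,t_i)$ the norm lies in $(a_i,b_i)$, and $t_i-s_i\ge\tau(a_i,b_i)$. Hence
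$$\sum_i c_i\tau(a_i,b_i)\le\int_s^t\sum_i c_i\mathbf 1_{(a_i,b_i)}(\|x\|)\le\int_s^t\alpha(\|x\|)\le\psi(a).\qquad\square$$

**Global bound.** For $s\ge0$ let
$$\gamma_0(s)=\inf\{b:\ E(a,b)>\psi(a)\text{ for some }a\in(s,b)\}.$$
This function is nondecreasing. It is finite because $E(s+1,b)\uparrow\infty$ as $b\to\infty$.

For each $\varepsilon>0$ we have $E(a,\varepsilon)\uparrow E(0,\varepsilon)>0$ and $\psi(a)\to0$ as $a\downarrow0$. Hence $\gamma_0(s)\to0$ as $s\to0$, and
$$\gamma(s)=s+\frac1s\int_s^{2s}\gamma_0,\qquad\gamma(0)=0,$$
is a $\mathcal K_\infty$ majorant of $\gamma_0$. Lemma 5 gives
$$\|x(t)\|\le\gamma\big(\max\{\|x(s)\|,|u|\}\big),\qquad 0\le s\le t<t_{\max}.\tag{8}$$
Trajectories are therefore bounded, and so they are global.

**Decay.** Fix $t$ and put $r=\|x(0)\|$ and $\rho=\min_{[0,t]}\|x\|$. By (8), $\|x(t)\|\le\gamma(\max\{\rho,|u|\})$.

If $\rho>|u|$, then $\rho\le\|x\|\le\gamma(r)$ on $[0,t]$. In that case (D) gives $\rho\le\beta_0(r,t)$, where
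$$\beta_0(r,t)=\sup\Big(\{0\}\cup\big\{\rho'\in(0,r]:\ t\min_{[\rho',\gamma(r)]}\alpha\le\psi(r)\big\}\Big),\qquad t\in\mathbb R.$$
The function $\beta_0$ is at most $r$, nondecreasing in $r$, nonincreasing in $t$, and tends to $0$ as $t\to\infty$. It therefore has the $\mathcal{KL}$ majorant
$$\beta_1(r,t)=re^{-t}+\frac1r\int_r^{2r}\!\!\int_{t-1}^t\beta_0(r',t')\,dt'\,dr',\qquad \beta_1(0,t)=0.$$
In all cases $\|x(t)\|\le\gamma(\beta_1(r,t))+\gamma(|u|)$. $\square$

### The earlier theorems as special cases

Let $\tau$ be the largest function satisfying (T). By the cocycle property, REP or CEP gives $\tau(a,b)\to\infty$ as $a\to0$. Likewise, RFC or BRS gives $\tau(a,b)\to\infty$ as $b\to\infty$. For $\alpha\in\mathcal K$, a single interval yields $E(a,b)\ge\alpha(a)\tau(a,b)$, so (E) holds. This recovers [1, Theorem 3.5].

Estimate (2) implies (D) with rate $\alpha/2$ and $|u|=\alpha^{-1}(2\varrho(\|u\|))$. This recovers the theorem of [4].

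## 4. Proof of Theorem 2

We first show that $E$ is exactly the infimal dissipation needed to climb from $a$ to $b$.

**Lemma 6.** *Let $\tau$ be lower semicontinuous, $0<a<b<\infty$ and $E(a,b)<c$. There is a continuous nondecreasing surjection $r:[0,T]\to[a,b]$ such that $\int_0^T\alpha(r(t))\,dt<c$ and*
$$r(s)\le a'<b'\le r(t)\quad\Longrightarrow\quad t-s\ge\tau(a',b').\tag{9}$$

*Proof.* Since $E(a,b)<\infty$, the function $\tau$ is finite on subintervals of $(a,b)$. The set $\mathcal M$ of positive measures $\mu$ on $[a,b]$ with $\int\alpha\,d\mu\le E(a,b)$ is weak* compact. For each open interval $J\subset(a,b)$, the set
$$\mathcal M_J=\{\mu\in\mathcal M:\ \mu(\overline J)\ge\tau(J)\}$$
is weak* closed. We show that these sets have the finite intersection property.

The endpoints of $J_1,\dots,J_n$ divide $(a,b)$ into open cells $C_j$. Let $s_j$ minimize $\alpha$ on $\overline{C_j}$. Linear programming duality gives
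$$\begin{aligned}&\min\Big\{\sum_j\alpha(s_j)m_j:\ m_j\ge0,\ \sum_{j:\,C_j\subset J_i}m_j\ge\tau(J_i)\ \ \forall i\Big\}\\ &\qquad=\max\Big\{\sum_i c_i\tau(J_i):\ c_i\ge0,\ \sum_{i:\,J_i\supset C_j}c_i\le\alpha(s_j)\ \ \forall j\Big\}.\end{aligned}$$
Every feasible $(c_i)$ satisfies $\sum c_i\mathbf 1_{J_i}\le\alpha$. This also holds at division points, because an open interval containing such a point contains the adjacent cells. The common value is thus at most $E(a,b)$, and a minimizer gives $\sum_jm_j\delta_{s_j}\in\bigcap_i\mathcal M_{J_i}$.

By compactness, some $\mu$ belongs to every $\mathcal M_J$. Exhausting $J$ by closed subintervals and using lower semicontinuity gives $\mu(J)\ge\tau(J)$.

Let $\nu=\mu+\varepsilon\,\mathrm{Leb}$, with $\varepsilon>0$ so small that $\int\alpha\,d\nu<c$. Put
$$T=\nu([a,b]),\qquad r(t)=\min\{s\in[a,b]:\nu([a,s])\ge t\}.$$
The distribution function of $\nu$ is strictly increasing, so $r$ is continuous and onto. It pushes Lebesgue measure on $[0,T]$ forward to $\nu$, which gives the integral bound. Finally, $r$ spends time $\nu((a',b'))\ge\tau(a',b')$ in $(a',b')$, which gives (9). $\square$

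**Lemma 7.** *Let $\tau$ be lower semicontinuous. Suppose $0<a_n<b_n<\infty$ and $E(a_n,b_n)<\psi(a_n)$ for all $n\ge1$. Then there is a model in which, for every $n$ and every $R\ge a_n$, some trajectory starts at norm $R$ and has norm $b_n$ at a time*
$$t\ge\tau(a_n,b_n)+\int_{a_n}^R\frac{d\psi}{\alpha}.$$

*Proof.* Take $r_n:[0,T_n]\to[a_n,b_n]$ from Lemma 6 with $c=\psi(a_n)$. Put
$$v_n(t)=\psi(a_n)-\int_0^t\alpha(r_n)>0,\qquad h_n(t)=\frac{v_n(t)}{\psi(r_n(t))}.$$
The function $h_n$ is continuous and decreases strictly from $1$ to some $\delta_n\in(0,1)$.

*The Lyapunov function.* Let $\{e_n,e_n'\}_{n\ge1}$ be an orthonormal basis of $\ell^2$. Define $Pe_n=e_n$, $Pe_n'=\delta_ne_n'$ and
$$h(x)=\frac{\langle Px,x\rangle}{\|x\|^2},\qquad V(x)=\psi(\|x\|)h(x),\qquad V(0)=0.$$
Then $V$ is continuous and $0<V(x)\le\psi(\|x\|)$ for $x\ne0$.

*The arcs.* Define $\vartheta_n(t)\in[0,\pi/2]$ by $\cos^2\vartheta_n+\delta_n\sin^2\vartheta_n=h_n$. This angle increases continuously and strictly from $0$ to $\pi/2$. The arc
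$$\Gamma_n(t)=r_n(t)\big(\cos\vartheta_n(t)\,e_n+\sin\vartheta_n(t)\,e_n'\big)$$
satisfies $V(\Gamma_n(t))=v_n(t)$. Each ray from $0$ meets $\Gamma=\bigcup_n\Gamma_n([0,T_n))$ at most once. The rays through the endpoints $\Gamma_n(T_n)$ do not meet $\Gamma$.

*The dynamics.* The origin is fixed. A point of $\Gamma$ follows its arc to the endpoint. Any other point $x$ moves radially inward until it meets $\Gamma$ or $0$, taking time $h(x)\int_r^{\|x\|}d\psi/\alpha$ to reach radius $r$.

Each trajectory consists of at most a radial descent, part of one arc, and a final radial descent, possibly followed by rest at $0$. Trajectories are therefore continuous and global. The rule depends only on the current state, so the semigroup property holds. In every phase, $\dot V=-\alpha(\|x\|)$. The norm can increase only during the single arc phase, so (9) implies (T).

The trajectory from $Re_n$ reaches $\Gamma_n(0)$ at time $\int_{a_n}^Rd\psi/\alpha$. It has norm $b_n$ after a further time $T_n\ge\tau(a_n,b_n)$. $\square$

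Now suppose (E) fails.

- If $E(0,b)=0$, apply Lemma 7 with $a_n=b/(n+1)$ and $b_n=b$. The origin is then unstable.
- If $E(a,\infty)<\infty$, increase $a$ until $E(a,\infty)<\psi(a)$, and apply Lemma 7 with $a_n=a$ and $b_n=a+n$. Trajectories starting at norm $a$ then have no common bound.

In both cases the model is not UGAS. $\square$

## 5. Proof of Theorem 3

**Formula (4).** Take a partition $a=s_0<\dots<s_n=b$. Give $(a,b)$ the weight $\alpha(a)$, and give $(s_i,b)$ the weight $\alpha(s_i)-\alpha(s_{i-1})$ for $1\le i<n$. This family is admissible, and refining the partition gives "$\ge$" in (4).

Conversely, superadditivity shows that $\mu=-d_r\tau(r,b)$ is a positive measure with $\mu((a_i,b_i))\ge\tau(a_i,b_i)$. Hence $E(a,b)\le\int_a^b\alpha\,d\mu$, and integration by parts gives "$\le$".

Thus $E(\cdot,b)$ is continuous and nonincreasing. It tends to $0$ at $b$ and is positive near $0$. So $m$ exists and is unique.

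**The bounds.** Let $|u|<m$ and $\|x(t)\|\ge b$. Every $a\in(|u|,m)$ satisfies $E(a,b)\ge\psi(m)>\psi(a)$. Lemma 5 therefore gives $\|x\|\ge m$ on $[0,t]$, which includes the first bound.

Put $t_1=t-\tau(m,b)$. If $t_1\le0$, the second bound is immediate. Otherwise let $W(s)=\int_s^t\alpha(\|x\|)$.

For $r\in[m,b)$, condition (T) forces $\|x\|>r$ on $(t-\tau(r,b),t]\subset[t_1,t]$. By Fubini's theorem,
$$W(t_1)\ge\alpha(m)\tau(m,b)+\int_m^b\tau(r,b)\,d\alpha(r)=\psi(m).$$
By (D), $W(s)\le\psi(\|x(s)\|)$, so $-W'\ge\alpha(\psi^{-1}(W))$. Consequently
$$t_1\le\int_{W(t_1)}^{W(0)}\frac{dv}{\alpha(\psi^{-1}(v))}\le\int_m^{\|x(0)\|}\frac{d\psi}{\alpha}.$$

**Optimality.** If $m<a<\min\{R,b\}$, then $E(a,b)\le\psi(m)<\psi(a)$. Apply Lemma 7 with $a_n=a$ and $b_n=b$, and let $a\downarrow m$. $\square$

**Corollary 8 (nonlinear Datko theorem with optimal constants).** *Let $p,K,\omega>0$ and $M\ge1$. Suppose all trajectories satisfy, for $s\le t$,*
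$$\|x(t)\|\le Me^{\omega(t-s)}\|x(s)\|,\qquad\int_s^t\|x\|^p\le K\|x(s)\|^p.$$
*Put $t_*=\log(1+p\omega K)/(p\omega)$. Then*
$$\|x(t)\|\le M(1+p\omega K)^{1/p}\exp\Big(-\frac{(t-t_*)_+}{pK}\Big)\|x(0)\|.$$
*No continuous bound valid for all such systems is smaller at any $t\ge t_*$.*

*Proof.* Apply Theorem 3 with $|u|\equiv0$, $\alpha=r^p$, $\psi=Kr^p$ and $\tau(a,b)=\omega^{-1}\log^+(b/(Ma))$. For this $\tau$, condition (T) is equivalent to the growth hypothesis. One computes
$$E(a,b)=\frac{((b/M)^p-a^p)_+}{p\omega},\qquad m=\frac{b}{M(1+p\omega K)^{1/p}},\qquad\tau(m,b)=t_*.$$
Substitute these into (5) with $b=\|x(t)\|$. The last assertion is the optimality part of Theorem 3. $\square$

For linear semigroups the decay rate $1/(pK)$ is classical, see [12].

## 6. Proof of Theorem 4

### Part (a)

Let $M=\sup_{0\le t\le1}\|S(t)\|_{X\to X}\ge1$. For $b>0$ put $a=b/(2M)$ and $\hat b=\max\{b,1\}$.

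Suppose $|u|<a$ and a solution passes from norm at most $a$ to norm $b$, first reaching $b$ after time $h\le1$. Variation of constants and (7) give
$$b\le\frac b2+\frac{C}{1-\theta}\,h^{1-\theta}\,\hat bL(\hat b).$$
So (T) holds with
$$\tau\Big(\frac b{2M},b\Big)=\min\Big\{1,\Big(\frac{(1-\theta)b}{2C\hat bL(\hat b)}\Big)^{1/(1-\theta)}\Big\}$$
and with $\tau=0$ for all other pairs. In particular, $E(0,b)>0$.

Let $R_k=(2M)^k$. Using the disjoint intervals $(R_{k-1},R_k)$, for each $a>0$ we get
$$E(a,\infty)\ge c\sum_{k\ge k(a)}\alpha(R_{k-1})L(R_k)^{-1/(1-\theta)}$$
with $c>0$. By monotonicity and doubling, the $k$th term is at least a fixed multiple of the part of $I$ over $[R_k,R_{k+1}]$. The sum diverges, and Theorem 1 applies. $\square$

### Part (b)

**The equation.** For $k\ge1$ put
$$\lambda_k=\big(L(2^k)/16\big)^{1/(1-\theta)},\qquad\varepsilon_k=\sum_{j\ge k}\frac1{\lambda_j}.$$
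The $\lambda_k$ are nondecreasing. Splitting $I$ over the intervals $[2^{k-1},2^k]$ and using doubling gives
$$\sum_k\alpha(2^k)/\lambda_k<\infty.\tag{10}$$
In particular, the $\varepsilon_k$ are finite and decrease to $0$.

Choose a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Define the smooth functions
$$\kappa_k(y)=1-\eta(|\log y|/\varepsilon_k)\quad(y>0),\qquad\kappa_k(y)=0\quad(y\le0).$$
On the real Hilbert space $X=\mathbb R\times\ell^2\times\ell^2$, write $x=(y,w,z)$ and $Q_kw=(w_j)_{j\ge k}$. Consider
$$\dot y=-y,\qquad\dot w=-w,\qquad\dot z_k=-\lambda_kz_k+2^{k+3}\lambda_k\,p_k(x),\tag{11}$$
where
$$p_k(x)=\kappa_k(y)\,\eta(\|Q_kw\|)\,\eta(2^{-k}\|x\|).$$
Here $y$ is a clock, and $w$ selects how many modes can be excited.

Let $A$ be the diagonal linear part and $f$ the remaining term. Define $Y$ by giving $z$ the norm $(\sum\lambda_k^{-2\theta}z_k^2)^{1/2}$. Then $\|S(t)\|_{Y\to X}\le t^{-\theta}$ for $0<t\le1$.

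Since $p_k(x)=0$ for $\|x\|\le2^k$, only finitely many components of $f$ are nonzero on each ball. So $f:X\to X$ is smooth and Lipschitz on bounded sets. It vanishes for $\|x\|\le2$, which gives local exponential stability. For $r\ge\max\{1,\|x\|\}$,
$$\|f(x)\|_Y\le\sum_{2^k<r}2^{k+3}\lambda_k^{1-\theta}=\sum_{2^k<r}2^{k-1}L(2^k)\le rL(r).$$
Thus (7) holds.

**Forward completeness.** Every initial state has a neighbourhood on which $\|Q_Nw\|<1$ for some fixed $N$. Along solutions starting there, $p_k=0$ for all $k\ge N$, so the forcing is bounded. These solutions are global and locally uniformly bounded in the initial state. By Gronwall's inequality they depend continuously on it.

**Failure of RFC.** Let $e_N$ be the $N$th unit vector, and start from $(e^{\varepsilon_1},4e^{\varepsilon_1}e_N,0)$. The norm of this state does not depend on $N$. Put $t_k=\varepsilon_1-\varepsilon_k$. We claim that
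$$\|x\|\ge2^{k+1}\quad\text{on }[t_k,\varepsilon_1],\qquad1\le k\le N+1.$$
On $[0,\varepsilon_1]$ we have $\|Q_kw\|\ge4$ for $k\le N$, which proves the case $k=1$.

Suppose the claim holds for some $k\le N$. On $[t_k,\varepsilon_1]$ we have $0\le\log y\le\varepsilon_k$, so $p_k=1$ there. Since $z_k\ge0$ and $t_{k+1}-t_k=1/\lambda_k$,
$$z_k\ge2^{k+3}(1-e^{-1})\ge2^{k+2}\quad\text{on }[t_{k+1},\varepsilon_1].$$
This proves the claim. Hence $\|x(\varepsilon_1)\|\ge2^{N+2}$, and the system is neither RFC nor UGAS.

**The Lyapunov function.** Define
$$V(x_0)=\int_0^\infty\alpha(\|x(t)\|)\,dt.$$
To bound it, write $x(t)=S(t)x_0+(0,0,\zeta(t))$. We have $\|S(t)\|_{X\to X}\le e^{-\delta t}$ with $\delta=\min\{1,\lambda_1\}$.

If $y_0\le0$, then $\zeta=0$. Otherwise mode $j$ is forced only while $|t-\log y_0|<2\varepsilon_j$. Hence $0\le\zeta_j(t)\le Z_j(t-\log y_0)$, where
$$Z_j(s)=2^{j+3}\,\mathbf 1_{\{s>-2\varepsilon_j\}}\,e^{-\lambda_j(s-2\varepsilon_j)_+}.$$
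We claim that $Z=\sum_jZ_j$ satisfies
$$Z(s)\le2^{k+4}\quad\text{for }|s|\ge4\varepsilon_k.\tag{12}$$
The terms with $j<k$ sum to at most $2^{k+3}$. The terms with $j\ge k$ vanish if $s\le-4\varepsilon_k$. If $s\ge4\varepsilon_k$ and $j\ge k$, monotonicity of the $\lambda_i$ gives
$$\lambda_j(s-2\varepsilon_j)\ge2\lambda_j\varepsilon_k\ge2(j-k+1).$$
These terms then sum to at most $\sum_{j\ge k}2^{j+3}4^{-(j-k+1)}=2^{k+2}$. This proves (12).

Moreover, $Z(s)=0$ for $s\le-4\varepsilon_1$, and $Z(s)\le32e^{-\lambda_1(s-4\varepsilon_1)}$ for $s\ge4\varepsilon_1$. The set $\{4\varepsilon_{k+1}\le|s|\le4\varepsilon_k\}$ has measure $8/\lambda_k$. By (10), (12) and doubling,
$$C_0:=\int_{\mathbb R}\alpha(2Z(s))\,ds\le\sum_k\frac{8\,\alpha(2^{k+6})}{\lambda_k}+\frac1{\lambda_1}\int_0^{64}\frac{\alpha(r)}r\,dr<\infty.$$

Now use $\alpha(a+b)\le\alpha(2a)+\alpha(2b)$ and the fact that $\zeta=0$ when $\|x_0\|\le2$. This gives $V(x_0)\le\psi(\|x_0\|)$ with the $\mathcal K_\infty$ function
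$$\psi(r)=C_0r+\frac1\delta\int_0^{2r}\frac{\alpha(s)}s\,ds.$$

For initial states near $x_0$, the solutions are uniformly bounded, and the forcing vanishes after time $2\varepsilon_1+\log(|y_0|+1)$. They therefore decay at a uniform exponential rate, and dominated convergence shows that $V$ is continuous. By its definition, $V(x)>0$ for $x\ne0$ and $\dot V=-\alpha(\|x\|)$. Thus (1) holds. $\square$

## References

1. A. Mironchenko, F. Wirth, *Non-coercive Lyapunov functions for infinite-dimensional systems*, J. Differential Equations 266 (2019); arXiv:1612.06575.
2. A. Mironchenko, F. Wirth, *Existence of non-coercive Lyapunov functions is equivalent to integral uniform global asymptotic stability*, Math. Control Signals Systems 31 (2019); arXiv:1806.02779.
3. A. Mironchenko, F. Wirth, *Characterizations of input-to-state stability for infinite-dimensional systems*, IEEE Trans. Automat. Control 63 (2018).
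4. B. Jacob, A. Mironchenko, J. R. Partington, F. Wirth, *Noncoercive Lyapunov functions for input-to-state stability of infinite-dimensional systems*, SIAM J. Control Optim. 58 (2020); corrected version arXiv:1911.01327.
5. I. Haidar, Y. Chitour, P. Mason, M. Sigalotti, *Lyapunov characterization of uniform exponential stability for nonlinear infinite-dimensional systems*, arXiv:2002.06822.
6. P. Bachmann, A. Mironchenko, *Converse Lyapunov theorem for input-to-state stability of infinite-dimensional systems*, arXiv:2611.12601.
7. R. Datko, *Extending a theorem of A. M. Liapunov to Hilbert space*, J. Math. Anal. Appl. 32 (1970).
8. J. Leray, *Sur le mouvement d'un liquide visqueux emplissant l'espace*, Acta Math. 63 (1934).
9. T. A. Burton, *Liapunov functions and boundedness*, J. Math. Anal. Appl. 58 (1977).
10. E. Lehrer, *A new integral for capacities*, Economic Theory 39 (2009).
11. T. Tao, *Finite time blowup for an averaged three-dimensional Navier–Stokes equation*, J. Amer. Math. Soc. 29 (2016).
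12. J. van Neerven, *The Asymptotic Behaviour of Semigroups of Linear Operators*, Birkhäuser, 1996.
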